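\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\LA{{\mathsf A}}
\newcommand\LB{{\mathsf B}}
\newcommand\LC{{\mathsf C}}
\newcommand\LF{{\mathsf F}}
\newcommand\LG{{\mathsf G}}
\newcommand\SO{\operatorname{\sf SO}}
\newcommand\Sp{\operatorname{\sf Sp}}
\newcommand\SU{\operatorname{\sf SU}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\su{{\mathfrak{su}}}
\newcommand\fsp{{\mathfrak{sp}}}
\newcommand\g{{\mathfrak{g}}}
\newcommand\h{{\mathfrak{h}}}
\newcommand\fk{{\mathfrak{k}}}
\newcommand\ft{{\mathfrak{t}}}
\newcommand\m{{\mathfrak{m}}}
\newcommand\n{{\mathfrak{n}}}
\newcommand\p{{\mathfrak{p}}}
\newcommand\s{{\mathfrak{s}}}
\newcommand\eps{\varepsilon}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Lie{\operatorname{Lie}}
\renewcommand\Im{\operatorname{Im}}
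\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cyclic elements and enlarged fibers]
{Cyclic elements and homogeneous metrics with enlarged fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C30; Secondary: 53C21; 17B22}

\begin{abstract}
For compact Lie groups $H\subset K\subset G$, Kerr and Kollross studied when
the fibers of $G/H\to G/K$ can be enlarged, starting from a normal homogeneous
metric, without creating negative curvature. We give short proofs of their
classification theorems for subgroups of full rank and for regular subgroups.
The main tool is a sum of three root vectors which commutes with its adjoint.
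In the regular case we also add a missing family to their list and settle the
case they left open.
\end{abstract}
\maketitle

\section{Introduction}

Normal homogeneous spaces are the basic examples of compact manifolds with
nonnegative sectional curvature, and it is natural to ask which nearby
invariant metrics share this property. A chain of compact Lie groups
$H\subset K\subset G$ provides a simple deformation: one rescales the fibers of
$G/H\to G/K$. Making them smaller does no harm, by Cheeger's
construction~\cite{Ch}. Making them slightly larger is possible if $K$ is
abelian, as Grove and Ziller~\cite{GZ} showed. For trivial $H$ and simple $G$
this is the only such case, by a theorem of Schwachh\"ofer~\cite{Sch}. For
general $H$, Schwachh\"ofer and Tapp~\cite{ST} reduced the question to an
inequality between Lie brackets.

Kerr and Kollross investigated this inequality in \cite{KK1,KK2}. They proved
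that if $G$ is simple and $H$ has full rank, then either $(K,H)$ is a symmetric
pair or the inequality is violated by two commuting vectors
\cite[Thm.~4.4]{KK2}. From this they derived a list of possibilities for chains
of regular subgroups \cite[Thm.~6.5]{KK2}. Their proof of the first theorem
passes to subsystems of rank at most three and ends with seven chains, for
which commuting pairs are found by separate computations. The second proof uses
further matrix computations, the results of \cite{KK1} on $\LG_2$, the
classification of symmetric spaces, and the lists of maximal subgroups of full
rank. We know of no other proofs.

Here we obtain the commuting pairs from one formula. They are the real and
imaginary parts of Kostant's cyclic element~\cite{Ko} for a root system of rank
two. The use of the subsystem spanned by a vertical and a horizontal root is
taken from the proof of \cite[Thm.~6.5]{KK2}. The new observation is that a
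small conjugation of the cyclic element inside $K$ handles the case of full
rank as well. This proves the first theorem in Sections~\ref{Pairs} and
\ref{FullRank}, without matrices, structure constants or lists of subgroups.

The second theorem is treated in Section~\ref{Regular}. As stated in
\cite{KK2} it needs a correction: the chains
\[
\Sp(p)\times\Sp(q)\subset\Sp(1)\times\Sp(p+q)\subset\Sp(p+q+1),
\qquad p,q\ge1,
\]
satisfy the inequality but are not on the list. We show this in
Section~\ref{Examples}, where we also find that the chain
$\Sp(1)^{n-1}\subset\Sp(1)^n\subset\Sp(n)$ satisfies it exactly when $n\le3$.
In \cite[Rem.~6.7]{KK2} it was conjectured to do so for all $n$. The resulting
list is sharp. We use a result of Kerr and Kollross only in the last remark,
which concerns this sharpness.

\section{Preliminaries}\label{Prelim}

Fix compact Lie groups $H\subset K\subset G$ and a biinvariant inner product
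$g_0$ on $\g$. Only the Lie algebras will matter, so we take the groups to be
connected. Decompose orthogonally $\fk=\h\oplus\m$ and $\g=\fk\oplus\s$, put
$\p=\m\oplus\s$, and denote orthogonal projections by superscripts. For $t<1$
let $g_t$ be the invariant metric on $G/H$ given by
$(1-t)^{-1}g_0|_\m+g_0|_\s$.

\begin{theorem}[{\cite[Thm.~0.1]{ST}}]
The metrics $g_t$ are nonnegatively curved for all small $t>0$ exactly when
there is a constant $C>0$ with
\begin{equation}\label{condition}
\left|[X^\m,Y^\m]^\m\right|\le C\left|[X,Y]\right|
\qquad\text{for all }X,Y\in\p.
\end{equation}
\end{theorem}

We call $(K,H)$, or $(\fk,\h)$, a \emph{symmetric pair} if
$[\m,\m]\subseteq\h$. Then $\h$ is the fixed algebra of an automorphism of
$\fk$ of order at most two, and \eqref{condition} holds trivially. On the other
hand, \eqref{condition} fails if there are $X,Y\in\p$ with
\begin{equation}\label{pair}
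[X,Y]=0,\qquad [X^\m,Y^\m]^\m\ne0.
\end{equation}

Unless stated otherwise, we assume from now on that $\g$ is simple, that
$\fk\ne\g$, and that $\ft$ is a maximal abelian subalgebra of $\g$ which
normalizes $\fk$. Extend $g_0$ to a Hermitian product
$\langle\,,\rangle$ on $\g^\C$ and write $(X+iY)^*=-X+iY$ for $X,Y\in\g$. We
regard the root system $R$ as a subset of $i\ft$ and write $s_\alpha$ for the
reflection along $\alpha\in R$. Choose unit root vectors with
$E_\alpha^*=E_{-\alpha}$. Then
\[
[V,E_\alpha]=\langle V,\alpha\rangle E_\alpha\quad(V\in i\ft),
\qquad [E_\alpha,E_{-\alpha}]=\alpha .
\]
Let $R_\fk$, $R_\m$, $R_\s$ consist of the roots $\alpha$ with $E_\alpha$ in
$\fk^\C$, $\m^\C$, $\s^\C$, respectively, and let
$R_\h=R_\fk\setminus R_\m$. These sets are invariant under a change of sign,
and $R$ is the disjoint union of $R_\h$, $R_\m$ and $R_\s$. We use the
following elementary facts.

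\begin{enumerate}
\item[(R1)] A root in $R_\fk+R_\fk$ lies in $R_\fk$, and a root in
$R_\fk+R_\s$ lies in $R_\s$. If $\ft$ also normalizes $\h$, then
$R_\h\subset\h^\C$ is the root system of $\h$, and the same rules hold with
$R_\h,R_\m$ in place of $R_\fk,R_\s$.

\item[(R2)] For each $\alpha\in R_\fk$ there is $\nu\in R_\s$ with
$\langle\alpha,\nu\rangle<0$. Otherwise $i\alpha$ would lie in the centralizer
of $\s$ in $\fk$, which is a proper ideal of $\g$.

\item[(R3)] In type $\LG_2$, if $R_\fk$ contains a short root $\alpha$, then
its elements other than $\pm\alpha$ are orthogonal to $\alpha$. Any other root
would generate $R$ together with $\alpha$.
\end{enumerate}

\section{A special class of commuting pairs}\label{Pairs}

For $Z\in\g^\C$ put $w(Z)=[Z^\fk,(Z^\fk)^*]$. We call $Z$ an
\emph{obstruction} if
\[
Z\perp\h+\ft,\qquad [Z,Z^*]=0,\qquad w(Z)\notin\h^\C .
\]
Since $[X+iY,(X+iY)^*]=2i[X,Y]$, the real and imaginary parts of an obstruction
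satisfy \eqref{pair}.

Call $(\alpha,\nu)\in R_\m\times R_\s$ \emph{admissible} if
$\langle\alpha,\nu\rangle<0$ and, in type $\LG_2$, the two roots are not both
short. Then $\alpha,\nu$ form a base of a closed subsystem of type $\LA_2$,
$\LB_2$ or $\LG_2$. Its lowest root $\delta=-a\alpha-b\nu$ is as follows.
\[
\begin{array}{c|ccccc}
|\nu|^2/|\alpha|^2 & 1 & 2 & 1/2 & 3 & 1/3\\ \hline
(a,b) & (1,1) & (2,1) & (1,2) & (3,2) & (2,3)
\end{array}
\]
If $b=1$, then $\delta\in R_\s$ by (R1). If $b=2$, then $\delta\perp\alpha$.
The \emph{cyclic element} of the pair, cf.~\cite{Ko}, is
\[
Z=\sqrt a\,E_\alpha+\sqrt b\,E_\nu+E_\delta .
\]
No difference of two of the roots $\alpha,\nu,\delta$ is a root. So all mixed
brackets vanish, and
\begin{equation}\label{cyclic}
[Z,Z^*]=a\alpha+b\nu+\delta=0,\qquad
w(Z)=\begin{cases}
a\alpha&\text{if }\delta\in R_\s,\\
a\alpha+\delta=-b\nu&\text{if }\delta\in R_\fk.
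\end{cases}
\end{equation}
If $\ft\subseteq\h$, then $Z$ is never an obstruction, because
$w(Z)\in i\ft$. We therefore move it by an element of $K$.

\begin{lemma}\label{LmRotate}
Let $Z$ be the cyclic element of an admissible pair $(\alpha,\nu)$, and let
$\gamma\in R_\m\setminus\{\pm\alpha,\pm\delta\}$. Suppose that
$\langle w(Z),\gamma\rangle\ne0$ and that the $\gamma$-strings through $\alpha$
and $\delta$ do not meet $R_\h$. Then there is an obstruction.
\end{lemma}

\begin{proof}
Let $k_t=\exp t(E_\gamma-E_{-\gamma})\in K$ and $Z_t=\Ad_{k_t}Z$. Then
$[Z_t,Z_t^*]=0$. Only root vectors from the $\gamma$-strings through
$\alpha,\nu,\delta$ occur in $Z_t$, and the string through $\nu$ lies in
$R_\s$. Hence $Z_t\perp\h+\ft$. As $\Ad_{k_t}$ preserves $\fk$ and $\s$,
\[
w(Z_t)=\Ad_{k_t}w(Z)
=w(Z)-t\,\langle w(Z),\gamma\rangle(E_\gamma+E_{-\gamma})+O(t^2).
\]
For small $t\neq0$ this has a nonzero component along $E_\gamma\in\m^\C$.
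\end{proof}

\section{Subgroups of full rank}\label{FullRank}

\begin{proposition}\label{PropTriangle}
Suppose that $\ft$ normalizes $\h$. If three roots in $R_\m$ have sum zero,
then there is an obstruction.
\end{proposition}

\begin{proof}
A short root is never the sum of two longer ones. So we can name the three
roots, up to sign, in such a way that
\[
\alpha=\beta+\gamma,\qquad |\alpha|=|\beta|\le|\gamma|.
\]
In type $\LG_2$ all three are long, by (R3). We have
$2\langle\alpha,\gamma\rangle=|\gamma|^2$. The $\gamma$-string through $\alpha$
is $\{\alpha,\beta\}\subset R_\m$, because
$|\alpha+\gamma|^2=|\beta-\gamma|^2\ge3|\alpha|^2$. By (R2) there is an
admissible pair $(\alpha,\nu)$. We check the remaining hypotheses of
Lemma~\ref{LmRotate}.

If $|\nu|\ge|\alpha|$, then $b=1$. Thus $\delta$ and its $\gamma$-string lie in
$R_\s$, and $w(Z)=a\alpha$ is not orthogonal to $\gamma$.

Now let $|\nu|<|\alpha|$. Then $\alpha,\beta,\gamma$ are long. On long roots
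the function $2\langle\nu,\cdot\,\rangle/|\alpha|^2$ takes only the values
$0,\pm1$, and it equals $-1$ at $\alpha=\beta+\gamma$. Interchanging $\beta$
and $\gamma$ if necessary, we may assume that it equals $-1$ at $\gamma$. Then
$e_1=-\nu$, $e_2=s_\alpha e_1$ and $e_3=s_\gamma e_1$ are short roots in
$R_\s$, their differences lie in $R_\m$, and
\begin{equation}\label{labels}
\alpha=e_1-e_2,\qquad\gamma=e_1-e_3,\qquad\nu=-e_1.
\end{equation}
Since $\gamma$ is orthogonal to neither $\alpha$ nor $\nu$, it is not
orthogonal to $w(Z)$. All of this remains true if we permute the $e_j$ and
redefine $\alpha,\gamma,\nu$ by \eqref{labels}.

In type $\LG_2$ we have $e_1+e_2+e_3=0$, so $\delta=e_2-e_3$, and its
$\gamma$-string $\{e_2-e_3,\,e_2-e_1\}$ lies in $R_\m$. In the other types the
$e_j$ are orthogonal, $\delta=e_1+e_2$, and its $\gamma$-string is
$\{e_1+e_2,\,e_2+e_3\}$. Any two of the three roots $e_j+e_k$ differ by an
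element of $R_\m$, so at most one of them lies in $R_\h$. We number the $e_j$
so that this one, if it exists, is $e_1+e_3$.
\end{proof}

\begin{theorem}[Kerr and Kollross]\label{ThmFullRank}
Suppose that $G$ is simple and that the subgroups $H\subsetneq K\subsetneq G$
have the same rank as $G$. If $(K,H)$ is not a symmetric pair, then there are
$X,Y\in\p$ with $[X,Y]=0$ and $[X^\m,Y^\m]^\m\ne0$. Hence \eqref{condition}
holds if and only if $(K,H)$ is a symmetric pair.
\end{theorem}

\begin{proof}
Choose $\ft\subseteq\h$. Then $\m^\C$ is spanned by the $E_\alpha$ with
$\alpha\in R_\m$, and $[E_\alpha,E_{-\alpha}]\in\h^\C$. So if
$[\m,\m]\not\subseteq\h$, the sum of two roots in $R_\m$ lies in $R_\m$, and
Proposition~\ref{PropTriangle} applies.
\end{proof}

\section{Symplectic examples}\label{Examples}

We view $\fsp(n)$ as the algebra of skew-Hermitian quaternionic matrices. The
quaternion units are $\mathbf i,\mathbf j,\mathbf k$, and $\ft$ consists of the
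diagonal matrices with entries in $\R\mathbf i$.

\begin{proposition}\label{PropSp}
Let $\g=\fsp(n)$ and $\fk=\fsp(1)\oplus\fk'$, where
\[
\h=\fsp(n_1)\oplus\dots\oplus\fsp(n_r)\subseteq\fk'\subseteq\fsp(n-1),
\qquad n_j\ge1,\quad\textstyle\sum n_j=n-1,
\]
with block diagonal embeddings. If $r\ge3$, there is an obstruction. If
$r\le2$, then \eqref{condition} holds.
\end{proposition}

\begin{proof}
Let $r\ge3$. Using the first index and one index from each of three blocks, we
may work in $\fsp(4)$. The symmetric matrices $A,B$ of the quadratic forms
\[
u_1^2-u_2^2-\tfrac12u_3^2,\qquad 2u_1u_2-\tfrac{4\sqrt3}{9}u_4^2
\]
on $\R^4$ anticommute. Both forms vanish on the three orthogonal vectors
$(1,0,-\sqrt2,0)$ and $(2,\sqrt3,\sqrt2,\pm3)$. Rewrite $A$ and $B$ in an
orthonormal basis whose last three members are multiples of these. Then their
only nonzero diagonal entries are $A_{11}=\tr A\ne0$ and $B_{11}=\tr B\ne0$.
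The matrices $X=\mathbf jA$ and $Y=\mathbf kB$ commute and are orthogonal to
$\h+\ft$, while $[X_{11},Y_{11}]\ne0$. So $X+iY$ is an obstruction.

Let $r\le2$, and let $I,J\subseteq\{2,\dots,n\}$ be the blocks, where $J$ may
be empty. As $(\fk',\h)$ is a symmetric pair, we have
$[X^\m,Y^\m]^\m=[X_{11},Y_{11}]$ for $X,Y\in\p$. Put $W=[X,Y]$ and, for
$k\ge2$,
\[
x_k=X_{1k},\qquad y_k=Y_{1k},\qquad q_k=x_k\bar y_k,\qquad z_k=\Im q_k.
\]
Since $W_{11}=[X_{11},Y_{11}]-2\sum z_k$, it suffices to bound $|\sum z_k|$ by
a multiple of $|W|$. Let $\sigma_I=\sum_{k\in I}|z_k|$ and
$\sigma_J=\sum_{l\in J}|z_l|$.

By the singular value decomposition we may conjugate by $H$ so that the
$I\times J$ block of $X$ has at most one nonzero entry in each row and column.
If $X_{kl}$ is such an entry, then
\[
-\tfrac12W_{kk}=\Im(\bar x_ky_k)+\Im(X_{kl}\bar Y_{kl}),\qquad
-\tfrac12W_{ll}=\Im(\bar x_ly_l)+\Im(\bar X_{kl}Y_{kl}).
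\]
For the index of a zero row or column the second term is absent. Since
$|\Im(x\bar y)|=|\Im(\bar xy)|$ for all quaternions, we get
$|\sigma_I-\sigma_J|\le\frac12\sum_{k\ge2}|W_{kk}|$.

For all $k\in I$ and $l\in J$ we have $W_{kl}=\bar y_kx_l-\bar x_ky_l$, so
\begin{align*}
|W_{kl}|^2&=|y_k|^2|x_l|^2+|x_k|^2|y_l|^2-2\Re(q_kq_l)\\
&\ge2|q_k||q_l|-2\Re q_k\Re q_l+2\langle z_k,z_l\rangle
\ \ge\ 2|z_k||z_l|+2\langle z_k,z_l\rangle,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. The required bound
follows:
\[
\Bigl|\sum z_k\Bigr|^2
\le\sigma_I^2+\sigma_J^2+2\sum_{I\times J}\langle z_k,z_l\rangle
\le(\sigma_I-\sigma_J)^2+\sum_{I\times J}|W_{kl}|^2.\qedhere
\]
\end{proof}

\section{Regular subgroups}\label{Regular}

A connected subgroup of $G$ is \emph{regular} if a maximal torus of $G$
normalizes it. This is equivalent to the rank condition used in \cite{KK2}.
When $\h$ does not contain $\ft$, the bracket
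$[E_\alpha,E_{-\alpha}]=\alpha$ may lie outside $\h^\C$. We call a root
$\alpha\in R_\m$ with this property \emph{critical}. In the next lemma $\h$ is
an arbitrary subalgebra of $\fk$.

\begin{lemma}\label{LmCritical}
Suppose there is no obstruction, and let $(\alpha,\nu)$ be admissible with
$\alpha$ critical. Then $b\ge2$, and if $b=2$, then $\delta\in R_\h$.

In particular, if $\alpha$ is critical and $R$ is not of type $\LG_2$, then
each $\nu\in R_\s$ not orthogonal to $\alpha$ is shorter than $\alpha$ and
satisfies $s_\nu\alpha\in R_\h$. By {\rm(R2)}, there are then two root lengths
and $\alpha$ is long.
\end{lemma}

\begin{proof}
If $\delta\in R_\s$, the cyclic element is an obstruction by \eqref{cyclic}.
Hence $\delta\in R_\fk$ and $b\ge2$. If $b=2$, then $\delta\perp\alpha$, so
$(\alpha,-s_\alpha\nu)$ is an admissible pair with lowest root $-\delta$. The
two cyclic elements have $w=a\alpha\pm\delta$, and these vectors do not both
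lie in $\h^\C$. If $\delta$ were in $R_\m$, one of the two elements would be an
obstruction. Outside type $\LG_2$, the inequality $b\ge2$ means $(a,b)=(1,2)$,
and then $\delta=-s_\nu\alpha$.
\end{proof}

\begin{theorem}\label{ThmRegular}
Let $H\subset K$ be regular subgroups of a compact Lie group $G$, which need
not be simple. Suppose that \eqref{condition} holds, or merely that no
$X,Y\in\p$ satisfy \eqref{pair}. Then for every simple ideal $\g_i$ of $\g$,
the algebras $\h_i=\h\cap\g_i$ and $\fk_i=\fk\cap\g_i$ are as in one of the
following cases.
\begin{enumerate}
\item $\fk_i=\g_i$.
\item $(\fk_i,\h_i)$ is a symmetric pair, where $\h_i=\fk_i$ is allowed.
\item $(\h_i,\fk_i,\g_i)\cong(\su(n),\so(2n),\so(2n+1))$ with $n\ge2$.
\item $\g_i\cong\fsp(p+q+1)$ and $\h_i=\fsp(p)\oplus\fsp(q)$ with $p\ge1$,
$q\ge0$, and $\fk_i$ is $\fsp(1)\oplus\h_i$ or $\fsp(1)\oplus\fsp(p+q)$. All
embeddings are block diagonal.
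\item $(\h_i,\fk_i,\g_i)\cong(\su(2),\so(4),\Lie(\LG_2))$, where $\su(2)$
belongs to a long root and thus lies in $\su(3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend a maximal abelian subalgebra of $\h$ to a maximal abelian subalgebra
$\ft$ of the normalizer of $\fk$. By regularity, $\ft$ is maximal abelian in
$\g$. Root spaces lie in simple ideals, so regularity also gives
$\h\subseteq\ft+\sum\h_i$ and $\fk\subseteq\ft+\sum\fk_i$. An obstruction for
$(\h_i,\fk_i,\g_i)$ is orthogonal to $\ft$, and is therefore one for
$(\h,\fk,\g)$. Thus we may assume that $\g$ is simple, that $\fk\ne\g$, that
$(\fk,\h)$ is not symmetric, and that there is no obstruction. We also assume
that $\ft$ normalizes $\h$. The other case is reduced to this one in
Lemma~\ref{LmTorus}.

The $\ft$-invariant form $\tau(U,V,W)=g_0([U,V],W)$ on $\m$ is not zero. So its
complexification is nonzero on three weight vectors whose weights have sum
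zero. By Proposition~\ref{PropTriangle} these weights are $\alpha,-\alpha,0$
for some $\alpha\in R_\m$, and then $\alpha$ is critical. The same proposition
and (R1) show:
\begin{equation}\label{split}
\begin{gathered}
\text{if $\alpha$ is the sum of two roots in $R_\fk$,}\\
\text{then one of them lies in $R_\h$ and the other is critical.}
\end{gathered}
\end{equation}

Suppose that $R$ is of type $\LG_2$. If $\alpha$ is short, choose a long root
$\nu$ with $\langle\alpha,\nu\rangle<0$. By (R3) and Lemma~\ref{LmCritical} we
have $\nu\in R_\s$, $\delta\in R_\h$ and $R_\fk=\{\pm\alpha,\pm\delta\}$. As
$\alpha\notin\h^\C$, this is case~(5). If $\alpha$ is long, the lemma and (R3)
show that $R_\fk$ is the set of long roots. By \eqref{split} there is
$\mu\in R_\h$ with $\alpha-\mu\in R_\m$. For the short root
$\nu=-\frac13(\alpha+\mu)$ we get $\delta=\mu-\alpha\in R_\m$ and
$w(Z)=\alpha+\mu\notin\h^\C$. So $Z$ is an obstruction, a contradiction.

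Otherwise Lemma~\ref{LmCritical} shows that $R$ is of type $\LB_n$, $\LC_n$ or
$\LF_4$, that critical roots are long, and that the long roots not orthogonal
to $\alpha$ lie in $R_\fk$. If $\mu$ is short and
$\langle\alpha,\mu\rangle>0$, then $\alpha-\mu$ is a short root too, so
\eqref{split} excludes $\mu\in R_\fk$. Using the lemma again, we obtain
\begin{equation}\label{short}
\mu\in R_\s\ \text{ and }\ s_\mu\alpha\in R_\h
\quad\text{for every short root $\mu$ with }\langle\alpha,\mu\rangle\ne0.
\end{equation}
It remains to read this in standard coordinates.

In types $\LB_n$ and $\LF_4$, let $\alpha=e_1+e_2$. Taking $\mu=e_1$ gives
$e_1\in R_\s$ and $e_1-e_2\in R_\h$. For $j\ge3$, apply \eqref{split} to
$\alpha=(e_1+e_j)+(e_2-e_j)$ to see that $R_\h$ contains $e_2+e_j$ or
$e_2-e_j$. After changing the signs of some $e_j$ with $j\ge3$, all roots
$e_j-e_k$ lie in $R_\h$. By (R1), all roots $e_j+e_k$ then lie in $R_\m$ and
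all $e_j$ in $R_\s$. In type $\LB_n$ this is case~(3), since
$\alpha\notin\h^\C$. In type $\LF_4$ it contradicts \eqref{short}, because
$s_\mu\alpha=-e_3-e_4$ for $\mu=\frac12(e_1+e_2+e_3+e_4)$.

In type $\LC_n$, let $\alpha=2e_1$. By \eqref{short} we have
$e_1\pm e_j\in R_\s$ and $2e_j\in R_\h$ for $j\ge2$. Since $e_1\notin\h^\C$, it
follows that $\fk=\fsp(1)\oplus\fk'$ with
$\fsp(1)^{n-1}\subseteq\h\subseteq\fk'\subseteq\fsp(n-1)$. By (R1), each of
$R_\h$ and $R_\fk$ contains all or none of the four roots $\pm e_j\pm e_k$, so
$\h$ and $\fk'$ are sums of symplectic blocks. By Proposition~\ref{PropSp},
$\h$ has at most two blocks. This is case~(4).
\end{proof}

The proof in \cite{KK2} works with a maximal torus normalizing both $H$ and
$K$, and in that setting we are done. However, two regular subgroups need not
have such a torus, as $\SO(3)\subset\SO(4)\subset\SO(5)$ shows. The following
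lemma covers these additional chains.

\begin{lemma}\label{LmTorus}
Let $\h$ be regular in $\g$, with $\ft_0=\ft\cap\h$ maximal abelian in $\h$. If
$\ft$ does not normalize $\h$ and there is no obstruction, then $(\fk,\h)$ is a
symmetric pair.
\end{lemma}

\begin{proof}
Let $\pi\colon i\ft\to i\ft_0$ be the orthogonal projection and
$\Phi\subset i\ft_0$ the root system of $\h$. A root vector $F_\lambda$ of $\h$
is a combination of the $E_\beta$ with $\beta\in R_\fk$ and
$\pi\beta=\lambda$. In particular $\pi(R_\h)\subseteq\Phi$. Moreover
$\Phi\subseteq R$: some maximal abelian subalgebra containing $\ft_0$
normalizes $\h$, and it is conjugate to $\ft$ under the centralizer of $\ft_0$.

As $\ft$ does not normalize $\h$, there is $\beta\in R_\fk$ with
$\pi\beta=\lambda\in\Phi$ and $\beta\ne\lambda$. For any such root,
$\langle\beta,\lambda\rangle=|\lambda|^2$. Hence $|\beta|^2=2|\lambda|^2$, and
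$\eps=\beta-\lambda$ is a short root with $\pi\eps=0$. So $R$ is not of type
$\LG_2$, and $\eps\in R_\s$, since there are no short critical roots. We claim
that every such $\eps$ satisfies
\begin{equation}\label{kernel}
i\eps\in\m,\qquad[i\eps,\m]\subseteq\h.
\end{equation}

Let $\gamma\in R_\fk$ with $\langle\gamma,\eps\rangle\ne0$. Then
$\gamma\notin\h^\C$, so $\gamma$ or $s_\eps\gamma$ lies in $R_\h$ by
Lemma~\ref{LmCritical}. Thus $\mu=\pi\gamma\in\Phi$. As above, $\gamma$ is long
and $\gamma-\mu$ is a short root. Its product with $\eps$ is
$\langle\gamma,\eps\rangle=\pm|\eps|^2$, so $\gamma=\mu\pm\eps$. No root
$\gamma'\in R_\fk$ orthogonal to $\eps$ projects to $\mu$. Otherwise
$\langle\gamma,\gamma'\rangle=|\mu|^2>0$, and $\gamma-\gamma'\in R_\fk$ would
project to $0\notin\Phi$ without being orthogonal to $\eps$. Therefore
$F_\mu=cE_{\mu+\eps}+dE_{\mu-\eps}$, and $[F_\mu,F_\mu^*]\in i\ft_0$ gives
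$|c|=|d|$. So both $\mu\pm\eps$ lie in $R_\fk$, whence $i\eps\in\m$. The weight
space of $\m^\C$ for $\mu$ is spanned by $cE_{\mu+\eps}-dE_{\mu-\eps}$, which
$\ad_\eps$ maps into $\C F_\mu$. On the $\ft_0$-weight spaces of $\fk^\C$ not
arising in this way, $\ad_\eps$ vanishes. This proves \eqref{kernel}.

Let $\n=\{V\in\m\mid[V,\m]\subseteq\h\}$ be the kernel of $\tau$. It is
$\h$-invariant, so $\hat\h=\h\oplus\n$ is a subalgebra. By \eqref{kernel},
$\hat\h^\C$ contains $F_\lambda$ and $[\eps,F_\lambda]$, hence
$E_{\lambda\pm\eps}$, for all pairs $\lambda,\eps$ as above. This gives
$[\ft,\h]\subseteq\hat\h$. Also $[\ft,\n]\subseteq\hat\h$, because
$\ft=\ft_0\oplus(\ft\cap\m)\oplus(\ft\cap\s)$ and the last summand centralizes
$\fk$. An obstruction for $\hat\h$ would be one for $\h$, so the case of
Theorem~\ref{ThmRegular} already proved applies to $\hat\h$. If
$(\fk,\hat\h)$ is symmetric, then $\tau$ vanishes on a complement of its
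kernel. Thus $\tau=0$, as desired.

Case (3) cannot occur, since $\hat\h$ has two roots $\lambda\pm\eps$ whose sum
is twice a short root. In case (4) we may assume that these roots are $2e_2$
and $2e_3$. Consider the cyclic element
$Z=E_{2e_1}+\sqrt2\,E_{-e_1-e_2}+E_{2e_2}$ and the subgroup $\SU(2)$ belonging
to $\eps=e_2-e_3$. This group fixes the first summand of $Z$ and keeps the
second in $\s^\C$. It moves the third through the squares of unit vectors in a
module $S^2\C^2$ of $\ft_0$-weight $\lambda$. A quadratic form on $\C^2$ has a
nontrivial zero, so one of these squares is orthogonal to $F_\lambda$, and
hence to $\h$. The corresponding conjugate $Z'$ of $Z$ is an obstruction, since
$w(Z')$ has the component $2e_1$ in the ideal $\fsp(1)^\C\subseteq\m^\C$ of
$\fk^\C$. So case (4) cannot occur either.
\end{proof}

\begin{remark}
Cases (1), (2), (3) and (5) agree with those of \cite[Thm.~6.5]{KK2}. Case (4)
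there asks that all simple ideals of $\fk_i$, apart from one standard
$\fsp(1)$, lie in $\h$. Our case (4) implies this unless
$\fk_i=\fsp(1)\oplus\fsp(p+q)$ with $p,q\ge1$. By Proposition~\ref{PropSp},
these triples cannot be omitted.
\end{remark}

\begin{remark}
Every triple in Theorem~\ref{ThmRegular} satisfies \eqref{condition}. This is
clear for (1) and (2). It is \cite[Thm.~5.1]{KK2} for (3),
Proposition~\ref{PropSp} for (4), and part of \cite[Thm.~0.2]{ST} for (5). The
inequality passes from the simple ideals to $\g$. Indeed, the components
$X_i,Y_i\in\g_i$ of $X,Y\in\p$ are orthogonal to $\h_i$, and
$[\fk,\fk]=\bigoplus[\fk_i,\fk_i]$ gives
$[X^\fk,Y^\fk]=\sum[X_i^{\fk_i},Y_i^{\fk_i}]$. So the list characterizes
\eqref{condition} for regular subgroups. In particular, for these chains
\eqref{condition} fails only if a pair as in \eqref{pair} exists, a question
raised for general chains in \cite{KK1}.
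\end{remark}

\end{document}
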